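# Van der Waals universality in atom-dimer elastic collisions: the deep-potential limit and its exact leading correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations with separable potentials indicate that the atom-dimer resonances of three identical bosons approach universal positions as the van der Waals pair potential is deepened. We prove that this model has a deep-potential limit, and that the limit is the same for soft cores, hard walls and repulsive cores. The Faddeev kernel of the pure van der Waals tail is compact, so no three-body parameter has to be supplied. For $N$ two-body $s$-wave levels, the leading correction to the atom-dimer scattering length and to every nondegenerate resonance position is $c/N^2$ times a core-independent factor. The number $c$ is an explicit functional of the core. For the soft-core potential it is exactly $200/3$ times the Lennard-Jones value, and for a hard wall it has the opposite sign.

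## 1 Introduction

Three bosons with resonant pair interactions support the geometric series of trimers predicted by Efimov [1] and later detected in ultracold gases [2]. For zero-range interactions an additional three-body parameter fixes the position of this series [3]. Experiments found that this parameter is largely set by the van der Waals length $\ell_{\rm vdW}=\frac12(mC_6/\hbar^2)^{1/4}$ [4]. Wang *et al.* [5] and Naidon *et al.* [6] traced the effect to the small probability of finding two atoms close together.

Giannakeas and Greene [7] extended this universality to elastic atom-dimer collisions. They built a rank-one separable potential from the least bound state of a soft-core potential, and found numerically that the resonance positions settle as the number of levels grows from 2 to 22. A related model was treated by Li *et al.* [8]. Mestrom *et al.* [9] examined local Lennard-Jones potentials near their first three $s$-wave poles. Odell *et al.* [11] found numerically that a renormalized van der Waals interaction needs no three-body force, but could not determine the form of the residual cutoff dependence. To our knowledge, neither the existence of the deep limit nor its rate of approach has been established, even for separable interactions.

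Here we settle both questions for the model of Ref. [7] and a general class of cores. The difficulty is that the limiting form factor decays only as $q^{-1/6}$. By power counting, its Faddeev kernel is then as singular as the zero-range kernel, which has no cutoff-independent limit. We show that the oscillations of the form factor remove this singularity uniformly in the depth. We then show that, to leading order, the core acts only through the excess probability it adds to the dimer. The corresponding two-body effect is the known short-range correction to near-threshold quantization rules [12]. Its control in the three-body problem is what is new here.

## 2 Atom-dimer collisions at threshold

We set $\hbar=m=\ell_{\rm vdW}=1$, so that $C_6=16$. The dimer has energy $-\kappa^2$ and reduced radial wavefunction $u(r)$. Unlabelled norms are $L^2$ or operator norms.

### 2.1 Faddeev equation for the scattering length

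As in Ref. [7], each pair interacts through the rank-one $s$-wave potential that has $u$ as its bound state. Its form factor is
$$
g(q)=\frac{q^2+\kappa^2}{q}\,\hat u(q),\qquad \hat u(q)=\int_0^\infty u(r)\sin (qr)\,dr. \tag{1}
$$
Let $p$ be the spectator momentum and $T=3p^2/4$. At the atom-dimer threshold the Faddeev component is $g(q)f(\boldsymbol p)/(q^2+\kappa^2+T)$, with
$$
f=(2\pi)^3\delta(\boldsymbol p)-4\pi A(p)/p^2,\qquad A(0)=a_{\rm AD}.
$$
On writing $A=-\frac\pi2\,pY$, the Faddeev equation becomes $(d-Z)Y=b$ on $p>0$, where
$$
d(p)=T\int_0^\infty \hat u(q)^2\frac{q^2+\kappa^2}{q^2+\kappa^2+T}\,dq,\qquad b(p)=\frac{2p\,g(p/2)g(p)}{p^2+\kappa^2}, \tag{2}
$$
$$
Z(p,p')=\int_{(p'-p/2)^2}^{(p'+p/2)^2}\frac{g(\sqrt s)\;g\Big(\sqrt{s+\frac34(p^2-p'^2)}\Big)}{s+\frac34p^2+\kappa^2}\,ds. \tag{3}
$$
Equation (3) is the usual symmetric exchange kernel, with $s=|\boldsymbol p'+\boldsymbol p/2|^2$ as the angular variable. For small $p$ one has $d\simeq nT$ with $n=\frac\pi2\|u\|^2$. The limit $p\to0$ of the equation therefore gives
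$$
a_{\rm AD}=-\frac{2\pi}{3n}\left[\frac{2g(0)^2}{\kappa^2}+\langle b,(d-Z)^{-1}b\rangle\right]. \tag{4}
$$
We use the symmetric kernel $K=d^{-1/2}Zd^{-1/2}$ on $L^2(0,\infty)$. A *resonance* is a value of $\kappa$ at which $K$ has the eigenvalue 1, so that a trimer meets the threshold.

### 2.2 Separable potentials for a general core

Consider
$$
V_\sigma(r)=-16\,\sigma^{-6}v(r/\sigma),\qquad \frac{d^j}{dx^j}\big[x^6v(x)-1\big]=O(x^{-6-j})\quad(x\to\infty,\ j\le2). \tag{5}
$$
Two types of core are allowed.

* **Type I.** The function $v$ is real analytic and positive on $[x_c,\infty)$, with $x_c\ge0$, and $u$ vanishes for $r\le\sigma x_c$. Examples are the soft core $v=1/(1+x^6)$ and the hard wall.
* **Type II.** The function $v$ is real analytic on $(0,\infty)$, increases up to a simple zero $x_c$, and is positive beyond it; $u(0)=0$. An example is the Lennard-Jones core $v=x^{-6}-x^{-12}$.

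The core will enter the results only through
$$
J=\int_{x_c}^\infty\! v^{1/2}dx,\qquad w=\lim_{L\to\infty}\left[\int_{x_c}^L\! v^{-1/2}dx-\frac{L^4}{4}\right],\qquad c=\frac{16\,wJ^2}{\pi^2}. \tag{6}
$$

Let $\sigma=\sigma_N(\kappa)$ be the radius at which the $N$th $s$-wave level lies at $-\kappa^2$. It exists, is unique and is continuous in $\kappa$. Indeed, the $N$th min-max value of $-\sigma^4\partial_x^2-16v$ is continuous, nondecreasing in $\sigma$ and negative for small $\sigma$, and it must equal $-\kappa^2\sigma^6$. When the dimer is the least bound state, $N$ is the total number of $s$-wave levels.

The label $\sigma=0$ denotes the pure tail $-16/r^6$. Its decaying solution $u_0$ at energy $-\kappa^2$ is taken positive at infinity and normalized by
$$
u_0(r)=\tfrac12r^{3/2}\left[\cos\!\big(2r^{-2}-\tfrac{3\pi}8-\theta(\kappa)\big)+o(1)\right],\qquad r\to0. \tag{7}
$$
The zero-energy tail solution with phase $\theta$ has scattering length $\bar a(1+\cot\theta)$, where $\bar a=\Gamma(3/4)/[\sqrt2\,\Gamma(5/4)]$ [14]. We normalize $u_\sigma$ by $u_\sigma/u_0\to1$ as $r\to\infty$. Equations (1)–(4) define $g_\sigma,d_\sigma,Z_\sigma,K_\sigma$ also for $\sigma=0$. We write $\delta g=g_\sigma-g_0$, and likewise for other quantities.

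From now on $\kappa$ lies in a fixed compact subset of $(0,\infty)$, and $\sigma$ is either $0$ or $\sigma_N(\kappa)$ with $N$ large. Note that $\sigma_N\to0$ uniformly, since the number of levels is bounded when $\sigma$ stays away from zero. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are uniform in $\kappa$ and $\sigma$.

#### 2.2.1 The dimer wavefunction

Put $k=\sqrt{-V_\sigma}$ and $r_c=\sigma x_c$. Let $\lambda=\sigma^{7/3}$ for type II, and $\lambda=0$ otherwise. For $r>r_c$ and $j\le2$ we have:

* type I or $\sigma=0$: $k\asymp(r+\sigma)^{-3}$ and $|k^{(j)}|\lesssim k/(r+\sigma)^j$;
* type II: $k\asymp r^{-7/2}(r-r_c)^{1/2}$ and $|k^{(j)}|\lesssim k/(r-r_c)^j$.

Fix $X>2+2x_c$ such that $k\le5r^{-3}$ and $-k'\asymp r^{-4}$ for $r\ge X\sigma$.

The Liouville–Green substitution [13] $u=k^{-1/2}y(t)$, $t=\int_r^1k\,dr$, gives exactly
$$
\ddot y+y=\psi y,\qquad \psi=\kappa^2k^{-2}-k^{-3/2}(k^{-1/2})''. \tag{8}
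$$
On $(r_c+\lambda,1]$ one has $k|\psi|\lesssim r+\sigma+\lambda^{3/2}(r-r_c)^{-5/2}$, so $\int|\psi|\,dt$ is uniformly bounded. We apply variation of constants and Gronwall's inequality, starting from $r=1$. For each $r_1\in[X\sigma,1]$ they give $D\asymp1$ and a phase $\varphi$ such that, on $(r_c+\lambda,r_1]$,
$$
(y,\dot y)=D\big(\cos(t+\varphi),-\sin(t+\varphi)\big)+O\Big(r_1^2+\big[\lambda/(r-r_c)\big]^{3/2}\Big). \tag{9}
$$
This justifies (7). It also gives $|u|\lesssim k^{-1/2}$ and $|u'|\lesssim k^{1/2}$ on $(r_c+\lambda,1]$.

For $r\ge1$, the Volterra equation for the decaying solution gives $|u|+|u'|\lesssim e^{-\kappa r}$ and $|\delta u|+|\delta u'|\lesssim\sigma^6e^{-\kappa r}$.

For type II the remaining region obeys, with a constant $C$,
$$
|u|+\lambda|u'|\lesssim\lambda^{1/2}e^{-(r_c-r)/(C\lambda)},\qquad r\le r_c+\lambda. \tag{10}
$$
For $|r-r_c|\le\lambda$ this follows from $|V_\sigma|\lesssim\lambda^{-2}$ and Gronwall's inequality. For $r<r_c-\lambda$ it follows from $V_\sigma\gtrsim\lambda^{-2}$, the maximum principle and the convexity of $|u|$.

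Integrating these bounds gives, for $X\sigma\le r_1\le1$,
$$
\int_0^{r_1}\!u^2\lesssim r_1^4,\quad \int_{r_1}^\infty\! u'^2\lesssim r_1^{-2},\quad \|u'\|^2\lesssim\sigma^{-2},\quad \int_0^\infty\!|u'|\lesssim\sigma^{-1/2},\quad \int_0^{X\sigma}\!|u|\lesssim\sigma^{5/2}. \tag{11}
$$
The phase of $(y,\dot y)$ advances at the rate $1+O(|\psi|)$. Counting nodes gives $\pi N=4J\sigma^{-2}+O(1)$, and hence
$$
w\sigma_N^4=cN^{-2}+O(N^{-3}). \tag{12}
$$
We shall also integrate by parts with the identity
$$
uS=\frac{W'}{q^2+\kappa^2-k^2},\qquad S=\frac{\sin qr}{q},\quad W=u'S-uS'. \tag{13}
$$

#### 2.2.2 Bounds on the form factor

The letters $P,P',Q$ run over $1,2,4,\dots$. Let $I_1=(0,1]$, and $I_P=(P/2,P]$ for $P\ge2$. Define
$$
\rho=\max(P^{-1/3},\sigma),\qquad M_P=\rho^{-2},\qquad G_P=1+\sigma^{5/2}P^{1/6}\min(P,\sigma^{-3}).
$$

**Lemma 1.** *One has*

*(a) $\int_0^{2P}g^2dq\lesssim M_P$;*

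*(b) $d(p)\asymp M_P\,p^2/P^2$ on $I_P$, and in particular $d_\sigma\lesssim d_0$;*

*(c) $|g|\lesssim G_PP^{-1/6}$ on $I_P$.*

*Proof.* Write $g=q\hat u+\kappa^2\hat u/q$. The second term is $O((1+q)^{-1})$, so (a) and (c) need only be shown for $q\hat u$ and large $P$.

(a) If $\rho=\sigma$, use $\|q\hat u\|\lesssim\|u'\|$. Otherwise split $u=u_{\rm in}+u_{\rm out}$ smoothly at $r\approx X\rho$. By (11) and Plancherel's theorem, the integral is $\lesssim P^2\|u_{\rm in}\|^2+\|u_{\rm out}'\|^2\lesssim\rho^{-2}$.

(b) The upper bound follows from $d\le nT$ and $d\lesssim\sum_QM_Q\min(1,P^2/Q^2)\lesssim M_P$.

For the lower bound let $P$ be large. Take $\phi=h(r/\rho)u'$, with $h\ge0$ a fixed smooth bump in $(X,2X)$. Equation (9) and the radial equation give
$$
\Big|\int u\phi'\Big|=\int hu'^2\asymp\rho^{-2},\qquad \|\phi\|^2+\|\phi'\|^2/T\lesssim\rho^{-2}.
$$
By Plancherel's theorem and Cauchy–Schwarz,
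$$
\Big|\int u\phi'\Big|^2\lesssim\Big(\int\frac{\hat u^2q^2T}{q^2+T}\,dq\Big)\big(\|\phi\|^2+\|\phi'\|^2/T\big)\lesssim d\,\rho^{-2}.
$$
Thus $d\gtrsim\rho^{-2}$. Bounded $P$ is then covered because $d/T$ decreases with $T$.

(c) For $q\ge\sigma^{-3}$ use $q|\hat u|\le\int|u'|\lesssim\sigma^{-1/2}$. For large $q<\sigma^{-3}$ put $r_1=Xq^{-1/3}$ and split the integral (1) into three parts.

* The region $r<X\sigma$ contributes $O(\sigma^{5/2})$.
* On $(X\sigma,r_1]$ insert (9). Its error term contributes $O(q^{-3/2})$. For the main term use van der Corput's bound $|\int he^{i\Theta}|\lesssim(\min|\Theta''|)^{-1/2}(\sup|h|+\int|h'|)$ [15]. Here $|\Theta''|=|k'|\gtrsim r_1^{-4}$, and $h=k^{-1/2}\lesssim r_1^{3/2}$ is monotone. The result is $O(q^{-7/6})$.
* For $r>r_1$ one has $k^2\le q^2/2$ and $|W|\lesssim r^{3/2}$. Integration by parts with (13) gives $O(q^{-3/2})$.

Hence $q|\hat u|\lesssim q^{-1/6}+q\sigma^{5/2}$. ∎

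#### 2.2.3 Comparison with the pure tail

Put $\eta=\sigma^{33/8}$, which is $o(\sigma^4)$.

**Lemma 2.** *One has*

*(a) $\|u_\sigma\|^2-\|u_0\|^2=w\sigma^4/8+O(\sigma^{9/2})$;*

*(b) $|\delta\hat u(q)|\lesssim\eta q$ for $q\le\sigma^{-2}$;*

*(c) the scattering length of $V_\sigma$ is $a_s=\bar a(1+\cot\theta_\sigma)$, with $\theta_\sigma=\theta(\kappa)+\kappa^2w\sigma^4/8+O(\sigma^{9/2})$. Moreover $\theta'(\kappa)=2\kappa\|u_0\|^2$.*

*Proof.* Let $R=\sigma^{3/4}$, and let $t_1$ be the value of $t$ at $r=R$ for the pure tail. The region $r\ge1$ contributes $O(\sigma^6)$ throughout.

For $0\le t\le t_1$ we compare the two problems at equal $t$. By (5), both $r(t)$ and $k$ change by a relative amount $O(\sigma^6r^{-6})$, and $\delta\psi=O(\sigma^6r^{-2})$. Equation (8) then gives $\delta y,\delta\dot y=O(\sigma^6r^{-4})$. Consequently
$$
\delta\!\int_0^{t_1}\! y^2k^{-2}dt=O(\sigma^6R^{-2})=O(\sigma^{9/2}),\qquad
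\delta\!\int_0^{t_1}\! yk^{-3/2}S\,dt=O(\sigma^6R^{-5/2})=O(\eta),
$$
where we used $|S|\le r$ and $|S'|\le1$. These are the contributions of this region to $\delta\|u\|^2$ and $\delta\hat u/q$.

For $t>t_1$ we treat the two solutions separately. Both satisfy (9) with $r_1=r(t_1)\asymp R$ and $D=1+O(R^2)$.

(a) Write $2\cos^2(t+\varphi)=1+\cos(2t+2\varphi)$ and integrate the oscillating term by parts. Together with (10), this yields
$$
\int_0^{r_1}u^2dr=\frac12\int_{r_c}^{r_1}\frac{dr}{k}+O(R^6+\lambda^2)=\frac{r_1^4}{32}+\frac{w\sigma^4}{8}+O(\sigma^{9/2}).
$$
For the pure tail the term in $w$ is absent. Since $\delta(r_1^4)=O(\sigma^{9/2})$, (a) follows.

(b) On $(r_c+\lambda,r_1]$ one has $k\gtrsim\sigma^{-9/4}\gg q$ and $|W|\lesssim(r+\sigma)k^{1/2}$. Equations (13) and (10) give
$$
\Big|\int_0^{r_1}uS\,dr\Big|\lesssim\sup\frac{r+\sigma}{k^{3/2}}+\int\frac{(r+\sigma)|k'|}{k^{5/2}}\,dr+\sigma\lambda^{3/2}\lesssim R^{11/2}+\sigma^{9/2}\lesssim\eta,
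$$
with the supremum and the middle integral taken over that interval.

(c) Let $z_\sigma$ be the regular zero-energy solution for $V_\sigma$. Let $z$ be the zero-energy tail solution with the same large-$r$ asymptote, normalized as in (7) with phase $\theta_\sigma$. Wronskian identities give
$$
\int u_\sigma z_\sigma\,dr=0,\qquad \int u_0z\,dr=\kappa^{-2}\sin(\theta-\theta_\sigma).
$$
The estimates on $r\le1$ also hold at zero energy, and on $r\ge1$ the factor $u$ supplies exponential decay. The calculation in (a) therefore applies to these products. It shows that the first integral minus the second equals $\cos(\theta-\theta_\sigma)\,w\sigma^4/8+O(\sigma^{9/2})$. This determines $\theta_\sigma$ modulo $\pi$, as claimed. The same Wronskian identity for two nearby values of $\kappa$ gives $\theta'$. ∎

### 2.3 The exchange kernel at large momenta

Let $Z[g,h]$ denote (3) with the two form factors $g$ and $h$, in either order. A subscript $PP'$ denotes the block on $I_P\times I_{P'}$. We take $P'\le P$.

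By Cauchy–Schwarz, $|Z[g,h]|^2\lesssim P^{-2}\int g^2dq\int h^2dq$. The two integrals run over windows in $(0,2P)$ of length $O(p')$. At fixed $p'$, a given $q$ lies in either window only for a set of $p$ of measure $O(p')$. If $P\ge16P'$, both windows lie in $[P/8,2P]$. Integration gives the Hilbert–Schmidt bounds
$$
\begin{aligned}
\|Z[g,h]_{PP'}\|_{\rm HS}&\lesssim\frac{P'}{P}\,\|g\|_{L^2(0,2P)}\|h\|_{L^2(0,2P)}&&(P'\ge2),\\
\|(Z[g,h]/p')_{PP'}\|_{\rm HS}&\lesssim\frac{\sqrt{P'}}{P}\sup_{[P/8,2P]}|g|\;\|h\|_{L^2(0,2P)}&&(P\ge16P').
\end{aligned}\tag{14}
$$
On the finitely many remaining blocks, $|Z[g,h]|\lesssim pp'\sup|g|\sup|h|$, with suprema over $(0,2P)$. Inserting Lemma 1, we obtain
$$
\|(K_\sigma)_{PP'}\|_{\rm HS}\lesssim(P'/P)^{2/3},\qquad
\|(d_\sigma^{-1/2}Z_\sigma d_0^{-1/2})_{PP'}\|\lesssim G_P\,(P'/P)^{7/6}. \tag{15}
$$
For $P'=1$ the first bound uses $G_P\lesssim P^{1/3}$. Writing $\|\cdot\|_P$ for the norm on $I_P$, Lemma 1 also gives
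$$
\|d_\sigma^{-1/2}b_\sigma\|_P\lesssim G_PP^{-7/6}. \tag{16}
$$

Thus $K_\sigma$ is uniformly bounded. However, (15) shows no decay along the diagonal, just as for zero-range forces. That decay comes from the oscillations of $g$.

**Lemma 3.** *For a fixed ratio $P'/P$, $\|(K_\sigma)_{PP'}\|_{\rm HS}\to0$ as $P\to\infty$ and $\sigma\to0$. The convergence is uniform in $\kappa$, requires no relation between $P$ and $\sigma$, and includes $\sigma=0$.*

*Proof.* Take any such sequence; we may pass to subsequences. Put $\gamma(s)=(P/M_P)^{1/2}g(P\sqrt s)$ on $(0,4)$, and $\gamma=0$ elsewhere. By Lemma 1(a), $\|\gamma\|\lesssim1$. We first show that for each $\chi\in C_c^\infty(0,4)$,
$$
\sup_{\nu\in\mathbb R}\Big|\int\chi(s)\gamma(s)e^{i\nu s}ds\Big|\to0. \tag{17}
$$

*Step 1: localization.* In (17) we may replace $g$ by $q\hat u$. Split $u$ with a smooth partition of unity in $(r-r_c)/\rho$. Its three members are supported below $2\epsilon$, in $[\epsilon,2/\epsilon]$, and above $1/\epsilon$.

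A piece $u_j$ contributes $\lesssim\rho\min(P\|u_j\|,\|u_j'\|)$. By (11), the outer piece gives $O(\epsilon)+o(1)$. The inner piece satisfies $\|u_j\|^2\lesssim\epsilon^{1/2}\rho^4+\lambda^2$. When $\rho=\sigma$ it also satisfies $\|u_j'\|^2\lesssim(\epsilon+o(1))\rho^{-2}$. For either value of $\rho$, it gives $O(\epsilon^{1/4})+o(1)$. It remains to treat the middle piece at fixed $\epsilon$.

*Step 2: the middle piece.* Put $r=\rho\xi$ and $\tilde k(\xi)=\rho^3k(\rho\xi)$. By (9), the derivative of the middle piece is $\rho^{-3/2}[m(\xi)+o(1)]$. Here $m$ is $D\tilde k^{1/2}\sin(t+\varphi)$ times the cutoff, and $dt/d\xi=-\rho^{-2}\tilde k$. With $\Lambda=P\rho\to\infty$, its contribution to (17) is
$$
\Lambda^{1/2}\!\int m(\xi)\,\Omega_\nu(\Lambda\xi)\,d\xi+o(1),\qquad
\Omega_\nu(x)=\int_{\mathbb R}|z|\,\chi(z^2)\,e^{i\nu z^2+ixz}dz. \tag{18}
$$
For $|\nu|\le1$ the functions $\Omega_\nu$ are bounded in the Schwartz class. For $|\nu|\ge1$, completing the square gives
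$$
\Omega_\nu(x)=|\nu|^{-1/2}e^{-ix^2/4\nu}H_\nu(x/\nu).
$$
The $H_\nu$ are also bounded in the Schwartz class, since up to fixed rescalings they are free Schrödinger evolutions of $|z|\chi(z^2)$ over times at most $1/4$.

The $L^\infty$ and $L^1$ norms of $\Omega_\nu$ now bound the first term of (18) by a constant times
$$
\min\Big\{\frac{\Lambda}{1+|\nu|},\frac{1+|\nu|}{\Lambda}\Big\}^{1/2}.
$$
Only sequences with $\Lambda/\nu\to\alpha_1\in\mathbb R\setminus\{0\}$ are left. Along a subsequence, $(P\rho^3)^{-1}\to\alpha_2\in[0,1]$ and $\sigma/\rho\to\bar\sigma\in[0,1]$. By scaling, $\tilde k\to\sqrt{-V_{\bar\sigma}}$ in $C^1$ on the support of $m$.

The expression (18) is then a sum of two oscillatory integrals with amplitudes bounded in $C^1$. Their phase derivatives, divided by $\Lambda$, tend in $C^1$ to
$$
\pm\alpha_2\sqrt{-V_{\bar\sigma}(\xi)}-\alpha_1\xi/2 .
$$
This function is analytic for $\xi>\bar\sigma x_c$ and unbounded at infinity, so it has finitely many zeros on the support. Remove arbitrarily short intervals around them and integrate by parts elsewhere. It follows that (18) tends to zero. Letting $\epsilon\to0$ proves (17).

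*Step 3: the kernel.* Put $p=Px$, $p'=Px'$ and $\Delta=\frac34(x^2-x'^2)$. Up to bounded factors and an error $O(P^{-2})$, the Hilbert–Schmidt norm is the $L^2(dx\,dx')$ norm of
$$
\int\omega_s(x,x')\,\gamma(s)\gamma(s+\Delta)\,ds,\qquad
\omega_s=\frac{\mathbf 1\{(x'-x/2)^2<s<(x'+x/2)^2\}}{s+3x^2/4}.
$$
The map $s\mapsto\omega_s\in L^2(dx\,dx')$ is continuous on $[0,4]$ and vanishes at both ends. It is therefore a uniform limit of finite sums $\sum_i\chi_i(s)\,\omega_{s_i}$ with $\chi_i\in C_c^\infty(0,4)$. By Cauchy–Schwarz, a uniform error $\epsilon$ changes the norm by at most $\epsilon\|\gamma\|^2$.

By Plancherel's theorem and (17), each correlation $\int\chi_i(s)\gamma(s)\gamma(s+\Delta)\,ds$ tends to zero in $L^2(d\Delta)$. Since $\omega_{s_i}$ is bounded and $\partial\Delta/\partial x\ge3/4$, the lemma follows. ∎

## 3 Results and discussion

Quantities without the label $N$ refer to the pure tail and do not depend on the core. By Lemma 2(a) and (12), the relative excess probability of the dimer is
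$$
\frac{\delta n}{n}=\zeta_N+O(\eta),\qquad \zeta_N(\kappa)=\frac{c}{8\|u_0\|^2N^2}. \tag{19}
$$

**Theorem.** *For every core of type I or II the following statements hold as $N\to\infty$.*

*(i) The kernel $K_0(\kappa)$ is compact and norm-continuous in $\kappa$. Moreover $\|K_{\sigma_N}(\kappa)-K_0(\kappa)\|\to0$, locally uniformly in $\kappa>0$.*

*(ii) If $\kappa$ is not a resonance of the pure tail, then*
$$
a_{\rm AD}^{(N)}(\kappa)=a_{\rm AD}+\zeta_N\left[\frac2\pi\int_0^\infty A(p)^2dp-a_{\rm AD}\right]+O(N^{-33/16}). \tag{20}
$$

*(iii) Let $\mu(\kappa)>0$ be a simple eigenvalue of $K_0$, with eigenvector $d_0^{1/2}F$. Locally uniformly in $\kappa$, the corresponding eigenvalue of $K_{\sigma_N}$ is*
$$
\mu_N=\mu\,(1-\tau\zeta_N)+O(N^{-33/16}),\qquad \tau=\frac{n\int TF^2dp}{\int d_0F^2dp}\in[1,\infty). \tag{21}
$$

*(iv) Let $\kappa_*$ be a nondegenerate resonance, meaning that a simple eigenvalue crosses 1 there with derivative $\mu'\ne0$. A fixed neighbourhood of $\kappa_*$ contains a resonance for every large $N$, and all resonances in it satisfy*
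$$
\kappa_*^{(N)}=\kappa_*+\frac{\tau}{\mu'}\,\zeta_N(\kappa_*)+o(N^{-2}). \tag{22}
$$
*If $a_*=\bar a[1+\cot\theta(\kappa_*)]$ is finite, the corresponding two-body scattering length is*
$$
a_*^{(N)}=a_*-\frac{\bar a^2+(a_*-\bar a)^2}{8\bar a}\left(\kappa_*^2+\frac{2\kappa_*\tau}{\mu'}\right)\frac{c}{N^2}+o(N^{-2}). \tag{23}
$$

*Proof.*

*Step 1: convergence.* Let $\Pi$ project onto $p\le P_0$. Then
$$
\|K_\sigma-\Pi K_\sigma\Pi\|\le2\sum_{j\ge0}\ \sup_{P>P_0}\|(K_\sigma)_{P,\,2^{-j}P}\|.
$$
By (15), Lemma 3 and dominated convergence, this tends to zero as $P_0\to\infty$ and $\sigma\to0$.

At fixed $P_0$ the operator $\Pi K_0\Pi$ is Hilbert–Schmidt and continuous in $\kappa$. By Lemmas 1 and 2, $g_\sigma\to g_0$ and $d_\sigma/d_0\to1$ uniformly on bounded intervals. Hence $\Pi K_\sigma\Pi\to\Pi K_0\Pi$, which proves (i).

*Step 2: decay of the limiting solutions.* Write $L_\sigma=\mu d_\sigma-Z_\sigma$. To treat (ii) and (iii) together, let
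$$
L_0F=\iota\,b_0,\qquad \Phi=d_0^{1/2}F\in L^2 .
$$
Here either $\iota=\mu=1$ and $F=Y$, or $\iota=0$ and $\|\Phi\|=1$. We claim that
$$
\|\Phi\|_P\lesssim P^{-9/8}. \tag{24}
$$
The blocks of $K_0$ decay off the diagonal with exponent $7/6>9/8$, by (15). They tend to zero along each diagonal, by Lemma 3. For large $P_0$ the operator $(1-\Pi)K_0(1-\Pi)$ therefore has norm below $\mu/2$, both on $L^2$ and for the norm $\sup_PP^{9/8}\|\cdot\|_P$.

The source in the equation for $(1-\Pi)\Phi$ is $(1-\Pi)(K_0\Pi\Phi+\iota d_0^{-1/2}b_0)$. It is bounded in the second norm by (15) and (16). The Neumann series gives (24). Since $T/d_0\lesssim P^{4/3}$ on $I_P$, the integral $\int TF^2$ converges uniformly.

*Step 3: change of the operators.* Put $e_P=\min(1,\eta P^{13/6})$ and $P_*=\eta^{-6/13}$. For small $\sigma$ one has $2P_*\le\sigma^{-2}$. For $P\le P_*$ one has $G_P\lesssim1$ and $d_\sigma\asymp d_0$. For such $P$, Lemma 2(b) gives
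$$
\|\delta g\|_{L^2(0,2P)}\lesssim e_PP^{1/3},\qquad \sup_{(0,2P)}|\delta g|\lesssim e_PP^{-1/6}.
$$
Bilinearity and (14) then yield, for $P'\le P\le P_*$,
$$
\|(d_0^{-1/2}\delta Z\,d_0^{-1/2})_{PP'}\|\lesssim e_P(P'/P)^{7/6},\qquad \|d_0^{-1/2}\delta b\|_P\lesssim e_PP^{-7/6}. \tag{25}
$$
Next, rewrite (2) as
$$
d=nT-T^2\int\frac{\hat u^2\,dq}{q^2+\kappa^2+T}.
$$
For every $Q$ one has $\int_{I_Q}|\delta(\hat u^2)|\lesssim\eta Q^{5/6}$. This follows from Lemmas 1(a) and 2(b) for $Q\le P_*$, and from Lemma 1(a) alone for $Q>P_*$. Summing over $Q$ gives, on every $I_P$,
$$
|\delta d-T\,\delta n|\lesssim\eta P^{13/6}d_0 . \tag{26}
$$
We also need the geometric sums
$$
\sum_P\eta P^{13/6-9/4}\lesssim\eta,\qquad \sum_{P>P_*}G_P^2P^{-9/4}\lesssim P_*^{-9/4}+\sigma^{19/4}\lesssim\eta. \tag{27}
$$

*Step 4: the quadratic form.* In $\langle F,\delta Z\,F\rangle$, group the blocks by their larger index $P$. By (24) and (25), a group with $P\le P_*$ contributes $O(e_PP^{-9/4})$. For $P>P_*$ apply (15) to $Z_\sigma$ and $Z_0$ separately, which gives $O(G_PP^{-9/4})$. The same bounds hold for $\langle\delta b,F\rangle$, by (25) and (16). With (26) and (27) we obtain
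$$
\langle F,\delta L\,F\rangle=\mu\,\delta n\!\int TF^2dp+O(\eta),\qquad \langle\delta b,F\rangle=O(\eta). \tag{28}
$$

*Step 5: the residual.* Let $E=L_\sigma F-\iota b_\sigma$. For $P>P_*$, equations (15), (16) and (24) give $\|d_\sigma^{-1/2}E\|_P\lesssim G_PP^{-9/8}$. For $P\le P_*$ use $E=\delta L\,F-\iota\,\delta b$. Equations (15), (25) and (26) give
$$
\|d_\sigma^{-1/2}E\|_P\lesssim(\sigma^4P^{4/3}+e_P)P^{-9/8}+\sum_{Q>P}(P/Q)^{2/3}e_QQ^{-9/8}.
$$
Square and sum over $P$, using Young's inequality for the last term. The term in $\sigma^4$ contributes $O(\sigma^8P_*^{5/12})=o(\eta)$, and (27) controls the rest. Hence
$$
\|d_\sigma^{-1/2}E\|^2\lesssim\eta. \tag{29}
$$

*Step 6: proof of (ii).* By (i), $(1-K_\sigma)^{-1}$ is uniformly bounded. Insert (28) and (29) in the exact identity
$$
\langle b_\sigma,L_\sigma^{-1}b_\sigma\rangle=2\langle b_\sigma,Y\rangle-\langle Y,L_\sigma Y\rangle+\langle E,L_\sigma^{-1}E\rangle .
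$$
Since also $\delta g(0)=O(\eta)$, the bracket in (4) changes by $-\delta n\int TY^2+O(\eta)$. Including the change of the prefactor $1/n$, we find
$$
\delta a_{\rm AD}=\frac{\delta n}{n}\Big[\frac\pi2\int p^2Y^2dp-a_{\rm AD}\Big]+O(\eta).
$$
This is (20), because $\eta\asymp N^{-33/16}$.

*Step 7: proof of (iii).* By (i), the spectrum of $K_\sigma$ in a fixed neighbourhood of $\mu$ is a single simple eigenvalue. The Kato–Temple inequality [16] bounds its distance from a nearby Rayleigh quotient by a constant times the squared residual.

Take the trial vector $d_\sigma^{1/2}F$. Its squared residual is $O(\eta)$ by (29), and its squared norm is $1+O(\sigma^4)$ by (26). By (28), its Rayleigh quotient is $\mu-\mu\,\delta n\int TF^2+O(\eta)$. This gives (21), and $\tau\ge1$ because $d_0\le nT$.

*Step 8: proof of (iv).* At fixed $N$, the function $u$ is continuous in $\kappa$ in $H^1$ and decays uniformly exponentially. Thus $g$ is continuous in $L^2\cap L^\infty$, and (2) and (14) make $K_{\sigma_N(\kappa)}(\kappa)$ norm-continuous. The function $\mu_N-1$ is therefore continuous, and by (21) it changes sign near $\kappa_*$.

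At any of its zeros, (21) and $\mu'\ne0$ first give $\kappa-\kappa_*=O(N^{-2})$. The function $\tau$ is continuous by (i) and (24), so (21) then gives (22). By Lemma 2(c), the zero-energy phase at the resonance is
$$
\theta(\kappa_*)+\Big(\kappa_*^2+\frac{2\kappa_*\tau}{\mu'}\Big)\frac{c}{8N^2}+o(N^{-2}).
$$
Expanding $\bar a(1+\cot\theta)$ gives (23). ∎

Equation (28) identifies the mechanism. To leading order the core leaves the exchange term unchanged and adds $T\,\delta n$ to the inverse dimer propagator. A closed-channel admixture at a Feshbach resonance adds a term of the same form [17], but here it can have either sign.

Table 1 lists the constants (6) for three standard cores. The values of $J$ are beta integrals. The first two values of $w$ follow from
$$
\big(x\sqrt{1+x^6}\big)'=4\sqrt{1+x^6}-\frac{3}{\sqrt{1+x^6}},\qquad
\big(x^4\sqrt{1-x^{-6}}\big)'=\frac{4x^3-x^{-3}}{\sqrt{1-x^{-6}}}.
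$$

**Table 1.** Core constants, with $\beta=B(\frac13,\frac12)\approx4.2065$.

| Core | $v(x)$ | $J$ | $w$ | $c$ |
|---|---|---|---|---|
| Soft core | $1/(1+x^6)$ | $\beta/3$ | $\beta/4$ | $4\beta^3/(9\pi^2)\approx3.35$ |
| Lennard-Jones | $x^{-6}-x^{-12}$ | $\beta/10$ | $\beta/24$ | $\beta^3/(150\pi^2)\approx0.0503$ |
| Hard wall | $x^{-6}$, $x\ge1$ | $1/2$ | $-1/4$ | $-1/\pi^2\approx-0.101$ |

Since $\tau\ge1$, the rate $N^{-2}$ in (22) is sharp for all three cores. Suppose that the trimer appears as the dimer becomes shallower, so that $\mu'<0$. Then soft and Lennard-Jones cores move the resonance toward shallower dimers, and a hard wall moves it toward deeper ones.

At equal $N$, the leading soft-core shift is $200/3$ times the Lennard-Jones shift in each of (20)–(23). Asymptotically, the soft core therefore needs about eight times as many levels to come equally close to the limit.

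The theorem also provides a way to extrapolate published data. Reference [7] gives $a_2^*=5.930$ and $5.609$, and $a_3^*=197.6$ and $192.7$, for $N=5$ and $22$ respectively. Keeping only the $N^{-2}$ term yields $a_2^*\approx5.59$ and $a_3^*\approx192.4$. These two numbers are estimates, because the remainder is not bounded numerically at $N=5$.

The potential of Naidon *et al.* gives $5.628$ and $192.3$ [7]. Exact agreement with it is not expected. That potential is built from the zero-energy tail solution, whereas the limit identified in (i) is built from the tail solution at the dimer energy.

## 4 Summary

In the separable model of Ref. [7], threshold atom-dimer scattering has a deep-potential limit fixed by $C_6$ and the dimer energy alone. The limit needs no three-body input, because the oscillations of the van der Waals form factor make the Faddeev kernel compact. The first trace of the core appears at order $N^{-2}$, through the single constant $c$.

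The convergence of the kernel and the scattering-length formula (20) require no nondegeneracy assumption. The position formulas (22) and (23) assume a nondegenerate crossing. We have not proved the separate numerical observation of Ref. [7] that the ground trimer stays below the dimer threshold, and condition (5) excludes a $C_8/r^8$ term. Local potentials also bring in deeper dimers and $d$-wave interactions, and for them the first excited trimer can fail to reach the threshold [9, 10]. Whether the $N^{-2}$ law survives those effects remains open.
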